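\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\wb}{\bar w}
\newcommand{\zb}{\bar z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}
\begin{center}
{\LARGE\bf\boldmath The $O(\alpha_s^L T_F^{L-1}C_{A,F})$ Contributions to the
Gluonic\\[2mm] Massive Operator Matrix Elements\\[2mm] at Any Loop Order}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The massive operator matrix elements $A_{gq,Q}$ and $A_{gg,Q}$, which match the
gluon density across heavy quark thresholds, are known to three loops. We derive
their color factors $T_F^{L-1}C_F$ and $T_F^{L-1}C_A$ at every loop order $L$,
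for general Mellin variable $N$ and any number of heavy quarks of arbitrary
masses. The result is one convergent integral over one-loop functions. The only
further input is the $N$-independent decoupling relation of $\alpha_s$, which
drops out of the matching of $\alpha_sG$. For the leading terms in the number of
light flavors, $O(\alpha_s^Ln_f^{L-2}T_F^{L-1}C_{A,F})$, the integral is solved
for all $L$ by generating functions. In particular we obtain the four-loop terms
$O(\alpha_s^4n_f^2T_F^3C_{A,F})$, including their constant parts.
\end{abstract}

%======================================================================
\section{Introduction}

Parton densities determined in deep-inelastic scattering have to be evolved
through the charm and bottom thresholds before they can be used at hadron
colliders. In the variable flavor number scheme (VFNS) the transition is given by
massive operator matrix elements (OMEs). Those for the gluon density, $A_{gq,Q}$
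and $A_{gg,Q}$, were obtained at two loops in \cite{BMSN,BBK2}.

At three loops fixed moments were computed in \cite{BBK3}. Bl\"umlein,
Hasselhuhn, Klein and Schneider \cite{BHKS} then derived the terms
$O(\alpha_s^3n_fT_F^2C_{A,F})$ for general $N$. They were followed by the complete
$A_{gq,Q}^{(3)}$ \cite{Agq}, the terms with two heavy lines of equal \cite{TF2}
and of different masses \cite{TWO}, and the complete $A_{gg,Q}^{(3)}$ \cite{Agg}.
The three-loop VFNS is now finished, see \cite{VFNS}. At four loops the splitting
functions \cite{DVRUV,P4} and the decoupling of $\alpha_s$ \cite{DEC} are
available, and the gluonic eigenvalue of the anomalous dimension matrix is known
to all orders at large $n_f$ \cite{BG}. We are not aware of any result for the
constant parts of the massive OMEs beyond three loops.

In this paper the color factors of \cite{BHKS,TF2,TWO} are extended to all loop
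orders for both gluonic OMEs. The general result is
Eqs.~(\ref{master}, \ref{M}). The terms with one heavy quark line, of which
\cite{BHKS} is the case $L=3$, are given in Eqs.~(\ref{AgqL}, \ref{AggL}), and at
four loops in Eqs.~(\ref{Agq4}, \ref{Agg4}). Color factors of higher degree in the
Casimir operators are not treated.

Several ideas are taken from other work. The representation of a gauge boson
density by an integral over its virtuality, with an effective coupling and an
$\MS$ conversion term, is that of Manohar, Nason, Salam and Zanderighi for the
photon \cite{LUX}. We construct its non-Abelian completion at the present order
and find the conversion term to all orders. For the first step we use the
background field method \cite{BFM} with a plane wave, as in strong-field QED
\cite{PW} and its extension to QCD \cite{AI}, in light-front variables \cite{KS}.
The second step is a variant of the summation of bubble chains in \cite{CHAIN}.
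Section~2 sets up the matching. Section~3 contains the calculation, the results
and the comparison with the literature, and Section~4 the conclusions.

%======================================================================
\section{The gluon distribution in the VFNS}

The label $-$ refers to the theory with $n_f$ massless flavors, and $+$ to the
theory with $n_h$ further quarks of masses $m_Q$. For even $N\geq2$ the $\MS$
gluon and singlet densities obey \cite{BMSN,BBK3}
\begin{equation}
G^+=A_{gq,Q}\,\Sigma^-+A_{gg,Q}\,G^-,\qquad
A_{gj,Q}=\delta_{gj}+\sum_La_+^LA^{(L)}_{gj,Q},\qquad a=\frac{\alpha_s(\mu^2)}{4\pi}.
\end{equation}
If the $F$ closed quark lines of an $L$-loop graph are regarded as vertices, a
graph with $L-F$ loops remains. The color factors $T_F^L$ belong to $L-F=0$, and
$T_F^{L-1}C_{A,F}$ to $L-F=1$. We therefore need the one-loop approximation in a
theory whose action includes the quark determinant. All equations below hold up
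to terms with $L-F\geq2$, as power series in the coupling.

We work in $D=4-2\ep$ Euclidean dimensions. A bar means $\bar x=1-x$, $(x)_j$ is
the Pochhammer symbol, $S_k=\sum_{j=1}^Nj^{-k}$, and
\begin{gather}
D_j=\frac1{N+j},\quad \eta_-=D_{-1}D_0,\quad \eta_0=D_{-1}D_2,\quad \eta_+=D_1D_2,
\quad \cN=N^2+N+2,\nonumber\\
p_N=2\eta_-+D_1,\quad r_N=3\cN D_0\eta_+,\quad
\tau=\tfrac43T_F,\quad\beta_-=\tau n_f,\quad\beta_+=\tau(n_f+n_h),\\
\cC(u)=\frac{\Gamma(4-2u)}{6\,\Gamma^2(2-u)\Gamma(1-u)\Gamma(1+u)}
=\frac{(1-2u)(3-2u)}{3\ub}\exp\sum_{k\geq3}\frac{2^k-3-(-1)^k}{k}\zeta_ku^k .
\label{C}
\end{gather}
The bare coupling is written as
\begin{equation}
\frac{g_0^2}{(4\pi)^{D/2}}=a_0\Lambda^\ep\,\cC(\ep)\Gamma(\eb),\qquad
\Lambda=e^{5/3}\mu^2,\qquad \frac1{a_0}=\frac1a-\frac\beta\ep+O(C_{A,F}).
\end{equation}
The factor multiplying $a_0$ equals $(\mu^2e^{\gamma_E})^\ep[1+O(\ep^2)]$, so this
is the $\MS$ scheme. With the coupling absorbed into the field, the dressed gluon
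propagator at virtuality $s=\Lambda e^\ell$ is proportional to $1/(sy(s))$, where
\begin{equation}
y(s)=\frac1{a_0^+}+8T_F\sum_f\int_0^1\!d\xi\,h\,J(m_f^2+hs),\quad h=\xi\bar\xi,\quad
J(\delta)=\cC(\ep)\Gamma(\eb)\Gamma(\ep)\Big(\frac\delta\Lambda\Big)^{-\ep}.
\end{equation}
Up to power corrections, $y$ tends to $y_+$ for $s\to\infty$ and to $y_-$ for
$s\to0$, with
\begin{equation}
y_\pm=\frac1{a_\pm}+\beta_\pm\frac{e^{-\ep\ell}-1}\ep,\qquad
\frac1{a_0^-}=\frac1{a_0^+}+\tau\sum_QJ(m_Q^2).\label{ypm}
\end{equation}
Massive and massless lines can be treated together because
\begin{equation}
J(m^2+hs)-J(m^2)=\frac{J(m^2)}{\Gamma(\ep)}\int_{{\rm Re}\,u=-1/2}\frac{du}{2\pi i}\,
\Gamma(u)\Gamma(\ep-u)\Big(\frac{hs}{m^2}\Big)^{-u}.\label{MB}
\end{equation}
Thus $y-1/a_0^-$ is a superposition of eigenfunctions $s^{-u}$ of
$\hat u=-s\,d/ds$, a massless line having $u=\ep$. In each component
\begin{equation}
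\int_0^1d\xi\,\big\{h^{-u},\,h^{-1-u}\big\}=\frac{3-2u}{\ub}
\Big\{\frac12,\,-\frac{1-2u}u\Big\}\int_0^1d\xi\,4h^{1-u}.\label{ratio}
\end{equation}

Instead of the bare twist-2 operators $O_g$ and $O_q$ (flavor singlet) we use
\begin{equation}
\cG=a_0O_g,\qquad\cQ=O_q+r_NO_g .
\end{equation}
The operator $\cQ$ will be multiplied by $C_F$ and is needed only for $L=F$. The
one-loop heavy quark OME \cite{BMSN,BBK3}, whose dependence on $\ep$ is that of
$J(m_Q^2)$, gives $O_q^+=O_q^-+r_N\tau\sum_QJ(m_Q^2)\,\cG$. The renormalized
operators are $\Sigma=O_q-r_N\beta\cG/\ep$ and $G=\cG/a$ at this order. By
(\ref{ypm}), $\cQ$ is therefore the same in both theories, and
$\cQ=\Sigma+r_NG$.

In a background gauge the on-shell wave function factor of the gluon is
$a_0^-/a_0^+$ \cite{BFM}. It cancels in the matching of $\cG$. Since loop
corrections in the theory $-$ are scaleless,
\begin{equation}
\cG^+=(1+\Gamma_g)\,\cG^-+\Gamma_q\,O_q^-,\label{bare}
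\end{equation}
where $\Gamma_{g,q}$ are the one-particle irreducible on-shell forward amplitudes.

%======================================================================
\section{The \boldmath$O(\alpha_s^LT_F^{L-1})$ contributions to $A_{gg,Q}$ and
$A_{gq,Q}$}

Let $p$ be the parton momentum and $\Delta$ the vector contracting the operator
indices, with $p^2=\Delta^2=0$ and $p\cdot\Delta=1$. The vector indices $i,j$ are
transverse to both. For the loop momentum $k$ we put
\begin{equation}
s=k^2,\quad z=\Delta\cdot k,\quad\nu=2p\cdot k=ws,\quad s'=(k-p)^2=\wb s,\quad
\kappa=k_\perp^2/s=1-zw,
\end{equation}
and $y=y(s)$, $y'=y(s')$. Primes never denote derivatives, and $[f]_j$ is the
coefficient of $w^j$ in $f$. The angular average of $z^iw^j$ is
$\delta_{ij}\,j!/(2-\ep)_j$. Hence the loop integral of a function $f/s^2$ becomes
$\int d\ell\,e^{-\ep\ell}f$ with the replacements
\begin{equation}
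z^iw^j\to\delta_{ij}\mu_j,\quad\kappa z^iw^j\to\delta_{ij}\eb\lambda_j,\qquad
\mu_j=\frac{\cC(\ep)\,j!}{(\eb)_{j+1}},\quad\lambda_j=\frac{\cC(\ep)\,j!}{(\eb)_{j+2}}.
\label{rule}
\end{equation}

For an external quark there is one graph, the usual one-loop graph with two
dressed gluon propagators. With $p_{gq}(x)=(1+\bar x^2)/x$ it gives
$\Gamma_q=\int d\ell\,e^{-\ep\ell}I_q$, where
\begin{equation}
I_q=\frac{q(\ep)}{y^2},\quad
q(\ep)=2C_F\cC(\ep)\!\int_0^1\!dx\,x^{N-1}\bar x^{-\ep}\,[p_{gq}(x)-\ep x]
=2C_F\eb\,(\mu_N+2\lambda_{N-2}).\label{Iq}
\end{equation}

\paragraph{The operator in a plane wave.}
In the forward direction both external gluons have the same color, which we take
in the Cartan subalgebra. They form an Abelian plane wave
$A_\mu=n_\mu(e^{ip\cdot x}+e^{-ip\cdot x})$ with a transverse unit vector $n$. We
keep the terms with one factor of each exponential and average over $n$. The
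quantum gluons $W_\mu$ have definite charges $e$ and momenta
$\pi_\mu=k_\mu+eA_\mu$. The sum of $2e^2$ over the complex fields is $C_A$.

In the gauge $\Delta\cdot\mathcal A=0$ the operator is
$\frac12\int\mathcal A^a_iz^N\mathcal A^a_i$. We transform $\mathcal A=A+W$ to this
gauge to second order in $W$. Using $z^NA=A$, the part quadratic in $W$ is
\begin{equation}
O^{(2)}=\tilde W_i^\dagger z^N\tilde W_i
+e\big[\chi^\dagger A_i(W_i-\tfrac12\pi_i\chi)+{\rm h.c.}\big],\qquad
\chi=z^{-1}W_\Delta,\quad\tilde W_i=W_i-\pi_i\chi.\label{O2}
\end{equation}
Here $W_\Delta=\Delta\cdot W$, and similarly $W_n=n\cdot W$, $k_n=n\cdot k$. The
amplitude $\Gamma_g$ is the expectation value of (\ref{O2}) in a covariant
background gauge. A term $\pi_\mu f(\pi^2)\pi_\nu$ in the propagator contributes
$e\,{\rm Tr}[A\cdot\pi f(\pi^2)]\propto\int d^Dk\,\partial_{k_n}[k_nf(s)]=0$, so
the longitudinal part may be chosen freely.

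The field $\tilde W$ and the quadratic action are invariant under
$W\to W+\pi\Omega$. They can be expressed by $\phi_i=W_i$ and $\sigma=\pi\cdot W$,
taken in the gauge $p\cdot W=0$. In that gauge
\begin{equation}
W_\Delta=\frac2\nu(\sigma-\pi_j\phi_j),\qquad
\tilde W_i=\phi_i-\frac2\nu\,\pi_i\,\frac1z\,(\sigma-\pi_j\phi_j),\label{Wt}
\end{equation}
and the Landau gauge field is $W_\mu-\pi_\mu(\pi^2)^{-1}\sigma$.

\paragraph{The quark loops.}
For $p\cdot\mathcal A=0$, elimination of the dependent spinor components leaves the
quark operator
$\mathcal K_\Delta+(\slashed{\mathcal K}_\perp+im)\nu^{-1}(\slashed{\mathcal K}_\perp-im)$,
with $\mathcal K=k+\mathcal A$ \cite{KS}. Let the quark and the antiquark have
charges $e_1+e_2=e$, momenta $\pi_1,\pi_2$, and fractions $\xi,\bar\xi$ of $\nu$.
Their relative transverse momentum is
\begin{equation}
\rho=\bar\xi\pi_{1\perp}-\xi\pi_{2\perp}=r+\hat eA,\qquad\hat e=\bar\xi e_1-\xi e_2 .
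\end{equation}
One has $\pi_{1\perp}^2/\xi+\pi_{2\perp}^2/\bar\xi=\pi_\perp^2+\rho^2/h$, and the
vertex linear in $W$ is $V/(h\nu)$ with $V$ given below. Integration over the
$\Delta$-component of the loop momentum yields the quadratic action
\begin{gather}
S=\frac1{a_0^+}\big(\phi_i^\dagger\pi^2\phi_i-\sigma^\dagger\sigma\big)
-2T_F\sum_f\int_0^1\frac{d\xi}h\int_r{\rm tr}\,V^\dagger\mathcal RV,\qquad
\mathcal R=\frac1{h\pi^2+\rho^2+m_f^2},\nonumber\\
V=2h\sigma+(\bar\xi-\xi)\rho\cdot\phi+\tfrac12[\slashed\rho,\slashed\phi]+im_f\slashed\phi .
\label{S}
\end{gather}
The normalization is ${\rm tr}\,1=1$ and $\int_r(r^2+\delta)^{-1}=J(\delta)$. We
have omitted the instantaneous term. It is local in $p\cdot x$, so that $A$ is
removed from it by a shift of $r$, and it only cancels the constant gluon mass
term of (\ref{S}). After averaging over directions the $\phi^\dagger\phi$ part of
the trace is $(1-2h/\eb)\rho_i\mathcal R\rho_i+m_f^2\mathcal R$.

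We expand (\ref{S}) in $\hat e$, using the eigenfunctions of $\pi^2$ (Volkov modes
\cite{PW}). To first order the mode with label $k$ is
$|k\rangle+(2ek_n/\nu)(|k-p\rangle-|k+p\rangle)$, and its eigenvalue is $k^2+2e^2$.
Multiplication by $A$ shifts the label by $\pm p$. At order $\hat e^0$ an
integration by parts in $\xi$ gives
\begin{equation}
S^{(0)}=\phi_i^\dagger\,\pi^2y(\pi^2)\,\phi_i-\sigma^\dagger y(\pi^2)\,\sigma.\label{S0}
\end{equation}

At order $\hat e$ only the term mixing $\phi$ and $\sigma$ is even in $r$. Put
$\delta=m_f^2+hs$. One Feynman parameter shows that
$\int_r\mathcal R\rho_i=\hat eA_i[J(\delta_\sigma)-J_{\rm av}]$. Here $\delta_\sigma$
refers to the virtuality $s_\sigma$ of $\sigma$, and ``av'' is the mean over the
interval between the two virtualities. Under the $\xi$-integral
$(\bar\xi-\xi)\hat e\to\frac e2(1-4h)$. With (\ref{ratio}),
\begin{equation}
S^{(1)}=-e\,[\Xi(s_\sigma)-\Xi_{\rm av}]\,\sigma^\dagger A\cdot\phi+{\rm h.c.},\qquad
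\Xi(s)=\frac1{2(1-\hat u)}\,y=\frac1{2s}\int_0^sds_1\,y(s_1).\label{S1}
\end{equation}
This vertex enters through the first two of the ratios
\begin{equation}
v=\frac{\Xi(s)-\Xi_{\rm av}}y,\qquad v'=\frac{\Xi(s')-\Xi_{\rm av}}y,\qquad
\omega=\frac v{\wb}+v',\qquad g=\frac y{y'}.\label{v}
\end{equation}
Both $v$ and $v'$ are $O(w)$, while $v+v'=O(w^2)$.

At order $\hat e^2$ one obtains forward self-energies
$\Sigma_\phi\phi_i^\dagger\phi_i+\Sigma_\sigma\sigma^\dagger\sigma$. The two
orderings of the external gluons are related by $k\to-k$. We keep the one with
intermediate label $k-p$, together with half of the $A^2$ terms, and include the
factor 2 in the color sum. With $\dot J=dJ/d\delta$,
\begin{gather}
\int_r\mathcal R\to\hat e^2\mathcal B,\qquad
\mathcal B=\dot J(\delta)-2\int_0^1dx\,\bar x\,\dot J(\delta-xh\nu),\nonumber\\
\int_r\rho_i\mathcal R\rho_i\to\hat e^2\big[J(\delta-h\nu)-J(\delta)-\delta\,\mathcal B\big].
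\end{gather}
The second line follows from
$2\rho_i\mathcal R\rho_i=\{\rho^2,\mathcal R\}-\hat e^2[A_i,[A_i,\mathcal R]]$. In
terms of $J_N=(\hat u)_NJ/N!$ one has $[\delta\,\mathcal B]_N=2\eta_+(N+\ep)J_N$ and
$[hs\mathcal B]_N=2\eta_+(N+\hat u)J_N$. The sum over all gluon colors replaces
$e_{1,2}^2\to C_F$ and $e_1e_2\to C_A/2-C_F$, that is $\hat e^2\to C_F-hC_A$. Thus
\begin{equation}
-\begin{pmatrix}[\Sigma_\phi]_N\\{}[s\Sigma_\sigma]_N\end{pmatrix}
=2T_F\eta_+\sum_f\int_0^1d\xi\,(C_F-hC_A)
\begin{pmatrix}(\cN-2\hat u)/h-2(\cN-2\ep)/\eb\\8(N+\hat u)\end{pmatrix}J_N .
\end{equation}
By (\ref{MB}, \ref{ratio}) the two entries equal $f_{T,L}(\hat u)(y-1/a_0^-)$, with
\begin{align}
f_T(u)&=-\frac{(u)_N}{(N+2)!}\bigg\{C_F\frac{3-2u}{\ub}
\Big[\frac{(1-2u)(\cN-2u)}u+\frac{\cN-2\ep}{\eb}\Big]\nonumber\\
&\hspace{30mm}+\frac{C_A}2\Big[\frac{(3-2u)(\cN-2u)}{\ub}-\frac{\cN-2\ep}{\eb}\Big]\bigg\},
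\nonumber\\
f_L(u)&=\frac{(u)_{N+1}}{(N+2)!}\Big[4C_F\frac{3-2u}{\ub}-2C_A\Big].
\end{align}

\paragraph{The unrenormalized gluon amplitude.}
In a covariant gauge the complete integrand is a polynomial in $z$ and regular at
$\nu=0$. Negative powers of $w$ can therefore be dropped term by term. There are
four contributions.

(i) The self-energies, inserted into the first term of (\ref{O2}) by means of
(\ref{Wt}), give
$-z^N[2\eb\Sigma_\phi+4\kappa(\Sigma_\phi+s\Sigma_\sigma)/(zw)^2]/(sy)^2$. The rule
(\ref{rule}) turns this into $y^{-2}B(\hat u,\ep)(y-1/a_0^-)$, where
\begin{equation}
B(u,\ep)=2\eb\big[(\mu_N+2\lambda_{N-2})f_T(u)+2\lambda_{N-2}f_L(u)\big],\qquad
B(0,\ep)=-r_Nq(\ep).\label{B}
\end{equation}

(ii) The modes with label $k$, propagating with $S^{(0)}$, contribute to
$\langle\tilde W_i\tilde W_i^\dagger\rangle(k)$ a polynomial in $1/\nu$ at fixed
$s,z$. In (\ref{Wt}) and in the Volkov modes two powers of $A$ cost at least a
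factor $1/\nu$ or $k_\perp^2/\nu^2=(s-z\nu)/\nu^2$. The only $\nu$-independent term
is thus $2\eb e^2\partial_s(sy)^{-1}$, from the shift of the eigenvalue. It is
multiplied by $z^N$ and vanishes by (\ref{rule}).

(iii) The modes with label $k-p$ appear in $\tilde W_i(k)$ with the following
amplitudes, which include one insertion of $S^{(1)}$:
\begin{align}
\phi_j:&\quad\frac{2e}\nu\Big[-\frac{n_ik_j}{\zb}+\frac{1+v}zk_in_j-k_n\delta_{ij}
-\frac{2k_nk_ik_j}{\nu z}\Big],\nonumber\\
\sigma:&\quad\frac{2e}\nu\Big[\Big(\frac1{\zb}+\frac{wv'}2\Big)n_i
+\Big(1+\frac{wv'}2\Big)\frac{2k_nk_i}{\nu z}\Big].
\end{align}
We square them, multiply by the propagators $1/(s'y')$ and $-1/y'$, and set
$k_n^2\to\kappa s/(2\eb)$. The contribution to the integrand is
$4e^2z^N\mathcal W/(\nu^2y')$, with
\begin{equation}
\mathcal W=\frac1{\zb}\Big[\frac w{\wb}-wv'-\frac{\kappa\omega}{\eb}\Big]
+\frac\kappa{\wb}-\frac{w^2v'^2}4
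+\frac\kappa{z^2}\Big[\frac{(1+v)^2}{\wb}-\frac{2\omega}{\eb w}-\frac{v'^2}{2\eb}\Big].
\label{W}
\end{equation}

(iv) For the second term of (\ref{O2}) let
$\mathcal D_{\mu\nu}=\pi^2\delta_{\mu\nu}+2[\pi_\mu,\pi_\nu]$. Since
$\mathcal D_{\mu\nu}\pi_\nu=\pi_\mu\pi^2$, the kernel
$\mathcal Dy(\mathcal D)-\pi y(\pi^2)\pi$ is gauge invariant, and it reduces to
(\ref{S0}) for $p\cdot W=0$. We may thus use the propagator
$[\mathcal Dy(\mathcal D)]^{-1}$. Then $\langle W_\Delta W_\Delta^\dagger\rangle=0$
at $A=0$, and the $A^2$ term drops out. Partial fractioning in $z$ and the symmetry
$k\to p-k$ reduce the rest to $-2e/\zb$ times
\begin{multline}
\big\langle(W_n-k_nW_\Delta)(k)\,W_\Delta^\dagger(k-p)\big\rangle
=\frac{2e}\nu\Big(\frac1{s'y'}-\frac1{sy}\Big)\\
-\frac e{y'}\Big[\frac{v'}s\Big(1+\frac\kappa{\eb w}\Big)\Big(\frac2\nu+\frac{\zb}{s'}\Big)
+\frac v{s'}\,\frac\kappa{\eb w}\Big(\frac2\nu+\frac{\zb}s\Big)\Big].
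\end{multline}
The first line comes from the commutator in $\mathcal D$, the second from $S^{(1)}$
between Landau gauge fields. The terms with an explicit $\zb$ contribute
$2e^2[v'+\kappa(v+v')/(\eb w)]/(ss'y')$, which vanishes by (\ref{rule}). The term
$1/(sy)$ is a pure pole in $w$. The others replace $z^N/\zb$ in $z^N\mathcal W$ by
$(z^N-1)/\zb=-\sum_{j<N}z^j$. The pole at $z=1$ cancels, as it must.

Applying (\ref{rule}) to (iii) and (iv), we obtain from (\ref{bare})
\begin{equation}
\cG^+=\cG^-+\int_{-\infty}^\infty\!d\ell\,e^{-\ep\ell}\,\big[I_g\,\cG^-+I_q\,\cQ\big],\qquad
I_g=\frac{B(\hat u,\ep)y}{y^2}+\frac{4C_A}y(U_0+U_1+U_2),\label{Ig}
\end{equation}
where the term $r_NI_q/a_0^-$ from (i) has completed $O_q^-$ to $\cQ$, and
\begin{align}
U_0&=\eb\lambda_N[g/\wb]_{N+2}+\eb\lambda_{N-2}[g/\wb]_N
-\sum_{j=0}^{N-1}\mu_j[g/\wb]_{j+1},\nonumber\\
U_1&=2\lambda_{N-2}\big(\eb[gv/\wb]_N-[g\omega]_{N+1}\big)
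+\sum_{j=0}^{N-1}\big(\mu_j[gv']_{j+1}+\lambda_j[g\omega]_{j+2}\big),\nonumber\\
U_2&=\eb\lambda_{N-2}[gv^2/\wb]_N-\tfrac14(\mu_N+2\lambda_{N-2})[gv'^2]_N .\label{U}
\end{align}
The integrands depend on the flavors and masses only through $y(s)$, and they are
regular at $\ep=0$.

\paragraph{Renormalization.}
Let $I_j^\pm$ be the integrands evaluated on $y_\pm$. Omitting the label, put
$b=\beta a$ and $t=\beta e^{-\ep\ell}/y$. A pure power $y\propto s^{-u}$ gives in
(\ref{v})
\begin{equation}
v_u=\frac1{2\ub^2}\Big[\frac{\wb}w(\wb^{-u}-1)-u\Big],\qquad
v'_u=\frac1{2\ub^2}\Big[\frac{\wb^{-u}-1}w-u\wb^{-u}\Big].\label{vu}
\end{equation}
For $y=y_\pm$ it follows that
\begin{equation}
\frac1g=1+t\,\frac{\wb^{-\ep}-1}\ep,\quad(v,v')=\frac t\ep(v_\ep,v'_\ep),\quad
\frac{B(\hat u,\ep)y}y=B(0,\ep)+t\,\frac{B(\ep,\ep)-B(0,\ep)}\ep.
\end{equation}
Hence $I_g^\pm=\cP(t,\ep)/y$, where $\cP$ is a polynomial in $t$ and regular at
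$\ep=0$. We write $P(u)=\cP(u,u)$. Since $dt/d\ell=t(t-\ep)$ and
$dy/d\ell=-\beta e^{-\ep\ell}$,
\begin{equation}
\int_0^\infty d\ell\,e^{-\ep\ell}I_g^\pm=\frac1\beta\int_0^b\frac{\cP(t,\ep)}{\ep-t}\,dt,
\qquad\int_0^\infty d\ell\,e^{-\ep\ell}I_q^\pm=\frac{a^2q(\ep)}{\ep-b}.
\end{equation}
These expressions equal $z_j+K_j+O(\ep)$, with
\begin{align}
z_g&=\frac1\beta\int_0^b\frac{P(t)}{\ep-t}\,dt,&
K_g&=\frac1\beta\int_0^b\frac{P(t)-\cP(t,0)}t\,dt,\nonumber\\
z_q&=\frac{a^2q(b)}{\ep-b},&K_q&=a^2\,\frac{q(b)-q(0)}b .\label{zK}
\end{align}
As series in $a$, the $z_j$ consist of pure poles. Now split the integral in
(\ref{Ig}) at $\ell=0$ and use that the integral of $I_j^-$ over all $\ell$ is
scaleless. One obtains $z_j^+-z_j^-+M_j+O(\ep)$, with the finite $M_j$ of
(\ref{M}) below. The operators $(1-z_g)\cG-z_q\cQ$ therefore match with finite
coefficients.

They are the $\MS$ operators $aG$. Indeed, the $\MS$ counterterms are also pure
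poles in the basis $(\cG,\cQ)$, vanish at $a=0$, and make the matching finite. If
they differed from the $z_j$ by $\delta z_j$, then
$\delta z_j(a_+,\beta_+)-\delta z_j(a_-,\beta_-)$ would be finite for all masses.
Differentiation with respect to a mass at fixed $a_+$ changes only $a_-$. So
$\partial_a\delta z_j$ is both finite and a sum of pure poles, and $\delta z_j=0$.

This gives the general result for the terms with $L-F\leq1$,
\begin{gather}
A_{gq,Q}=\frac{M_q}{a_+},\qquad
A_{gg,Q}=\frac{a_-}{a_+}\,(1+M_g)+r_NA_{gq,Q},\label{master}\\
M_j=K_j^+-K_j^-+\int_{-\infty}^\infty d\ell\,
\big[I_j-\theta(\ell)I_j^+-\theta(-\ell)I_j^-\big]_{\ep=0}.\label{M}
\end{gather}
The integrands (\ref{Iq}, \ref{Ig}) are evaluated on $y_\pm=1/a_\pm-\beta_\pm\ell$
and on
\begin{equation}
y=y_-+\tau\sum_Q\Pi\Big(\frac s{m_Q^2}\Big),\qquad\Pi(x)=-6\int_0^1d\xi\,h\ln(1+hx).
\end{equation}
At each order the integrand in (\ref{M}) falls exponentially at both ends. Within
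$M_j$ the relation $1/a_+=1/a_-+\tau\sum_Q\ln(m_Q^2/\mu^2)$ suffices. The terms
linear in $C_{A,F}$ of the decoupling relation, and with them the mass scheme,
enter only through the explicit ratio $a_-/a_+=1+\sum_La_+^L\delta_a^{(L)}$. They
are absent from the relation between $a_+G^+$ and $a_-G^-$.

From now on $n_h=1$ and $L_m=\ln(m^2/\mu^2)$. We denote by $q_k$, $P_k$, etc.\ the
Taylor coefficients of $q(u)$, $P(u)$, etc. At $\mu=m$ the complete color factor
$C_FT_F^{L-1}$ of $A_{gq,Q}$ is
\begin{multline}
A_{gq,Q}^{(L)}=\tau^{L-1}\Big\{\big[(n_f+1)^{L-1}-n_f^{L-1}\big]q_L\\
+Lq_0\int d\ell\,\big[(n_f\ell-\Pi)^{L-1}-(n_f+\theta(\ell))^{L-1}\ell^{L-1}\big]\Big\},
\end{multline}
in which the integral does not depend on $N$.

The function $P$ can be given in closed form. For $t=\ep=u$ one has $g=\wb^u$ and
$(v,v')=(v_u,v_u')$. Define $E_j(\alpha)=(1-\alpha)_j/j!$ and
$d_j(\alpha)=E_j-E_{j+1}=\alpha E_j/(j+1)$. Then (\ref{vu}) gives, for $j\geq1$,
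\begin{align}
2\ub^2[\wb^{\alpha-1}v_u]_j&=d_j(\alpha)-d_j(\alpha-u)-uE_j(\alpha),\nonumber\\
2\ub^2[\wb^{\alpha}v'_u]_j&=d_j(\alpha)-d_j(\alpha-u)+u\,d_{j-1}(\alpha-u),\label{coef}\\
4\ub^4(N+2)!\,\big\{[\wb^{u-1}v_u^2]_N,\,[\wb^uv_u'^2]_N\big\}&=\{\Psi(\ub),\Psi(u)\},\nonumber
\end{align}
with $\Psi(x)=\bar x\,[N(N+1)\bar x+x]\,(x)_N-x\,(\bar x)_{N+1}$. For $\alpha=u=\ep$
the sum in $U_1$ telescopes, because $\mu_jE_{j+1}=(j+2)\lambda_jE_{j+2}=\cC/(j+1)$.
We find
\begin{multline}
P(u)=B(u,u)+4C_A\cC(u)\bigg\{\ub(\eta_-+\eta_+)-S_1
+\frac u{4\ub^2}\big[1-2(1-2u)\eta_0\big]\\
+\frac{\eta_+}{16\ub^4(\ub)_N}\Big[4\ub\eta_-\Psi(\ub)
-\Big(2\eta_-+\frac1{N+\ub}\Big)\Psi(u)\Big]\bigg\}.\label{P}
\end{multline}

\paragraph{The terms with one heavy quark line.}
The leading power $n_f^{L-2}$ follows by linearizing (\ref{M}) in the heavy quark
loop. We have $y-y_-=\tau\Pi$ and $y_+-y_-=\tau(L_m-\ell)$. From (\ref{MB}), for
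$-1<{\rm Re}\,u<0$,
\begin{equation}
\int d\ell\,e^{u\ell}\,\Pi=-\frac{\varphi(u)}{u^2},\qquad
\varphi(u)=\frac{e^{u(L_m-5/3)}}{\cC(u)}.
\end{equation}
Write the first variation of $I_g$ around $y_-$ as $y_-^{-2}R(\hat u,t)\,\delta y$,
with $R=\sum_kt^kR^{(k)}(u)$ and $t=b/(1-b\ell)$. The subtraction in (\ref{M}) is a
polynomial in $\ell$ times $\theta(\ell)$. It removes exactly the pole part at
$u=0$ of the transform $-\varphi R^{(k)}/u^2$. Each power of $\ell$ in
$(1-b\ell)^{-k-2}$ acts on the remainder as a derivative at $u=0$. The coefficient
of $a^L\tau^{L-1}n_f^{L-2}$ in $M_g$ is therefore
\begin{equation}
[u^L]\bigg\{\Big(\frac{L-1}L-uL_m\Big)\big[P(u)-\cP(u,0)\big]
-(L-1)!\,\varphi(u)\sum_{k=0}^{L-2}\frac{u^kR^{(k)}(u)}{(k+1)!}\bigg\},\label{lin}
\end{equation}
where $[u^L]$ extracts the coefficient of $u^L$. The first term is the variation
of $K_g$ for $\delta\beta=\tau$ and $\delta a=-\tau L_ma^2$.

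The variations $\delta y=1$ and $\delta y=-\ell$ only change $1/a$ and $\beta$. With
$\cP(t,0)=\sum_kc_kt^k$ this means $R^{(k)}(u)=(k+1)(-c_k+uc_{k+1})+O(u^2)$. The
term with $\cP(u,0)$ in (\ref{lin}) then supplies precisely the missing summands
$k=L-1$ and $k=L$. For $M_q$ the same steps apply, with
$\delta I_q=-2q_0\,\delta y/y_-^3$. For every $L\geq2$ the leading terms in $n_f$ are
\begin{align}
A^{(L)}_{gq,Q}&=\tau^{L-1}n_f^{L-2}\Big\{(L-1)q_L-L\,L_m\,q_{L-1}+L!\,q_0\varphi_L\Big\},
\label{AgqL}\\
A^{(L)}_{gg,Q}&=\tau^{L-1}n_f^{L-2}\Big\{\frac{L-1}LP_L-L_mP_{L-1}
-(L-1)!\,[u^L]\,\varphi(u)\hat R(u)\Big\}+r_NA^{(L)}_{gq,Q}+\delta_a^{(L)},\label{AggL}
\end{align}
with $\hat R(u)=\sum_ku^kR^{(k)}(u)/(k+1)!$.

It remains to compute $\hat R$, at $\ep=0$. The $U_i$ are linear in $g$ and of
degree $i$ in $(v,v')$. We write them as symmetric multilinear forms, in which an
argument $u$ stands for $(v_u,v_u')$ and $\bullet$ for its derivative at $u=0$. On
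$y_-$ one has $g=1/(1+t\ell_w)$, $\ell_w=-\ln\wb$, and $v=tv_\bullet$. Varying
$1/y$, $1/y'$ and $\Xi$ in (\ref{Ig}) gives
\begin{multline}
R=B(u,0)-2B(0,0)-2t\,\partial_uB(0,0)+4C_A\big\{-U_0[g^2\wb^{-u}]+U_1[g;u]\\
-tU_1[g+g^2\wb^{-u};\bullet]+2tU_2[g;u,\bullet]
-t^2U_2[2g+g^2\wb^{-u};\bullet,\bullet]\big\}.
\end{multline}
The map $t^k\to u^k/(k+1)!$ sends $g^2$ to $\wb^u$. For $i,j\geq0$ it sends
$t^{i+j}g^{j+1}$ to $u^{i+j}\int_0^1dx\,\bar x^ix^j\wb^{xu}/(i!\,j!)$. Hence
\begin{align}
\hat R(u)&=B(u,0)-2B(0,0)-u\,\partial_uB(0,0)+C_A\big[4(S_1-\eta_--\eta_+)+T_1+T_2\big],
\label{Rhat}\\
T_1&=4\int_0^1dx\,\big\{U_1[\wb^{xu};u]-u\bar x\,U_1[\wb^{xu}+\wb^{-xu};\bullet]\big\},
\label{T1}\\
T_2&=4\int_0^1dx\,\bar x\,\big\{2u\,U_2[\wb^{xu};u,\bullet]
-u^2U_2[\bar x\wb^{xu}+x\wb^{-xu};\bullet,\bullet]\big\}.\label{T2}
\end{align}
By (\ref{coef}) and summation by parts, all sums in $U_1$ reduce to
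$Z(\alpha)=\alpha\sum_{j=1}^NE_{j-1}(\alpha)/j^2$. The basic identity is
$\sum_{j=1}^NE_j/(j(j+1))=1-Z-D_1E_N$, and the result is
\begin{gather}
2\ub^2U_1[\wb^\alpha;u]=X(\alpha)-X(\alpha-u)
+u\big[Y(\alpha)+Y(\alpha-u)+D_1E_N(\alpha)-1\big],\label{XY}\\
X=\tfrac12\alpha(3-5\alpha)+\alpha^2Z+\alpha(\alpha\varrho_3-\varrho_2)E_N,\qquad
Y=\alpha\,(2-Z-\varrho_1E_N),\nonumber\\
\varrho_1=D_1(1+p_N),\qquad\varrho_2=D_1+\eta_0,\qquad
\varrho_3=D_1+D_1^2+\eta_+(4\eta_-+D_1).\nonumber
\end{gather}
Apart from $S_1$ and $Z$, the variable $N$ enters only through rational functions,
ratios of $\Gamma$-functions and their derivatives. The continuation to complex
$N$ is thus obtained by writing these two sums as
$\sum_{j\geq1}[f(j)-f(j+N)]$.

Two observations made at three loops in \cite{BHKS} extend to all orders, for
$A_{gq,Q}^{(L)}$ and $A_{gg,Q}^{(L)}-\delta_a^{(L)}$. First, $\zeta$-values arise
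only from the exponent in (\ref{C}), which does not contain $\zeta_2$. Second,
the term $L_m^{L-1}$ vanishes for $L\geq3$, because neither $\hat R$ nor
$e^{-uL_m}\varphi$ has a term linear in $u$.

\paragraph{Four loops.}
For $L=4$, Eqs.~(\ref{AgqL}, \ref{AggL}) read
\begin{align}
A_{gq,Q}^{(4),n_f^2T_F^3}&=\tfrac{64}{27}n_f^2T_F^3\,
\big\{3q_4-4L_mq_3+24q_0\varphi_4\big\},\label{Agq4}\\
A_{gg,Q}^{(4),n_f^2T_F^3}&=\tfrac{64}{27}n_f^2T_F^3\,\big\{\tfrac34P_4-L_mP_3
-6\big(\varphi_4\hat R_0+\varphi_2\hat R_2+L_m\hat R_3+\hat R_4\big)\big\}\nonumber\\
&\quad+r_NA_{gq,Q}^{(4),n_f^2T_F^3}+\delta_a^{(4)},\label{Agg4}
\end{align}
with
\begin{equation}
\varphi_2=\tfrac12L_m^2+\tfrac{31}{18},\qquad
\varphi_4=\tfrac1{24}L_m^4+\tfrac{31}{36}L_m^2+\big(\tfrac{197}{81}-2\zeta_3\big)L_m
+\tfrac{1141}{216}-3\zeta_4 .
\end{equation}
For $SU(3)$ and the $\MS$ mass $m(\mu)$, the $n_f^2$ term of the decoupling
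relation is \cite{DEC}
\begin{equation}
\delta_a^{(4)}=n_f^2\big[-\tfrac{64}{81}L_m^3-\tfrac{77}{81}L_m^2-\tfrac{6865}{729}L_m
-\tfrac{271883}{17496}+\tfrac{668}{81}\zeta_3\big].
\end{equation}
The functions $q$, $B$ and $P$ are expanded directly, using
$(1+u)_N=N!\exp[-\sum_k(-u)^kS_k/k]$. For $T_{1,2}$ put $e_1=S_1$,
$e_2=(S_1^2-S_2)/2$ and $e_3=(S_1^3-3S_1S_2+2S_3)/6$, so that
$E_N=1-\alpha e_1+\alpha^2e_2-\alpha^3e_3+\ldots$ Inserting (\ref{XY}) into
(\ref{T1}) and (\ref{vu}) into (\ref{T2}), one obtains up to $O(u^5)$
\begin{align}
T_1&=\frac{u^2}{\ub^2}\big[(2-u)(1-2\eta_0)-D_1e_1\big]
+\frac{u^3}3(1+4u)\big(2\varrho_1e_1+D_1e_2-2S_2\big)\nonumber\\
&\quad+u^4\big(2S_2-2\varrho_3e_1-2\varrho_2e_2-\tfrac12D_1e_3\big),\\
T_2&=u^2\Big(\frac1{\ub^2}-\frac12\Big)Q_0+\frac{u^3}{6\ub^2}Q_1+\frac{u^4}{24}Q_2 .
\end{align}
Here
$Q_i=\big[\ell_w^i\{2\eta_-v_\bullet(2v_\bullet+x_i)/\wb
-\frac12p_Nv'_\bullet(2v'_\bullet-x_i')\}\big]_N$, with $x_i=(0,3,0)$,
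$x_i'=(0,3,4)$, $2v_\bullet=\wb\ell_w/w-1$ and $2v_\bullet'=\ell_w/w-1$. From
$[\ell_w^k/\wb]_N=k!\,e_k$ it follows that
\begin{align}
Q_0&=\eta_-\big[2\eta_+(1-e_1)-2D_1+1\big]-\tfrac12p_N\big[D_2(e_1+D_1)-D_1\big],\nonumber\\
Q_1&=\eta_-\big[6\eta_+(e_1-e_2)-2ND_1e_1\big]
-\tfrac12p_N\big[3D_2(e_2+D_1e_1)-5D_1e_1+2D_0\big],\nonumber\\
Q_2&=\eta_-\big[24\eta_+(e_2-e_3)+(2-12D_1)e_2\big]\nonumber\\
&\quad-\tfrac12p_N\big[12D_2(e_3+D_1e_2)-18D_1e_2+5D_0(e_1-D_0)\big].
\end{align}
The four-loop terms thus contain only the single harmonic sums $S_1,\ldots,S_4$.

As an example, Table~\ref{tab} lists the coefficients for $N=2$. At $\mu=m$ they give
\begin{multline}
A_{gg,Q}^{(4),n_f^2T_F^3}(N=2)=\delta_a^{(4)}+n_f^2T_F^3\Big[
C_A\Big(-\frac{537241}{2187}+\frac{880}{81}\zeta_3+\frac{1232}9\zeta_4\Big)\\
+C_F\Big(\frac{952442}{2187}-\frac{1984}{81}\zeta_3-\frac{896}3\zeta_4\Big)\Big].
\end{multline}

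\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc}
&$u^0$&$u^1$&$u^2$&$u^3$&$u^4$\\\hline
$q$, $C_F$&$\frac83$&$-\frac{26}9$&$-\frac{71}{27}$&$-\frac{385}{162}$&$-\frac{2147}{972}$\\
$P$, $C_F$&$-\frac83$&$\frac{14}3$&$\frac{191}{54}$&$-\frac{1985}{324}$&$-\frac{5707}{1944}$\\
$P$, $C_A$&$-\frac{11}3$&$\frac{55}{18}$&$\frac{1405}{216}$&$\frac{727}{162}$&$\frac{8867}{3888}$\\
$\hat R$, $C_F$&$\frac83$&$0$&$5$&$\frac43$&$\frac{14}9$\\
$\hat R$, $C_A$&$\frac{11}3$&$0$&$-\frac{47}{48}$&$-\frac5{72}$&$-\frac18$
\end{tabular}
\caption{Taylor coefficients at $N=2$, by color factor. The series for $q$ and $P$
have to be multiplied by $1+2\zeta_3u^3+3\zeta_4u^4$.}
\label{tab}
\end{table}

In $x$-space, (\ref{Iq}) reads $q(u)=2C_F\cC(u)e^{uH}[p_{gq}(x)-ux]$ with
$H=-\ln(1-x)$. At $\mu=m$ this gives
\begin{multline}
A_{gq,Q}^{(4),n_f^2T_F^3}(x)=\frac{128}{27}C_Fn_f^2T_F^3\bigg\{
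p_{gq}(x)\Big[\frac{H^4}8-\frac56H^3-\frac{H^2}2+(6\zeta_3-1)H\\
+\frac{1132}9-10\zeta_3-63\zeta_4\Big]
-x\Big[\frac{H^3}2-\frac52H^2-H+6\zeta_3-1\Big]\bigg\}.
\end{multline}
In (\ref{P}) and (\ref{Rhat}) only the explicit $S_1$ grows for $N\to\infty$, at
any order in $u$. The coefficient of $1/(1-x)_+$ in (\ref{AggL}) is therefore
\begin{equation}
4C_A\tau^{L-1}n_f^{L-2}\Big\{\frac{L-1}L\cC_L-L_m\cC_{L-1}+(L-1)!\,\varphi_L\Big\}.
\label{plus}
\end{equation}
For $L=4$ and $\mu=m$ it equals
$C_An_f^2T_F^3\big(\frac{72448}{243}-\frac{640}{27}\zeta_3-\frac{448}3\zeta_4\big)$.

\paragraph{Comparison with known results.}
No two- or three-loop OME has been used in the derivation. For $L=2$ and $L=3$,
Eq.~(\ref{AgqL}) reproduces the results for $A_{gq,Q}$ of \cite{BMSN,BHKS} at
general $N$. At $\mu=m$, Eq.~(\ref{plus}) gives $\frac{224}{27}C_AT_F$ and
$(\frac{24064}{729}-\frac{512}{27}\zeta_3)C_An_fT_F^2$, again as found there. The
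terms $L_m^3$ and $\zeta_3$ of (\ref{AggL}) for $L=3$ agree with \cite{BHKS} at
general $N$. At $N=2$, Table~\ref{tab} reproduces the entire expression for
$A_{gg,Q}^{(3),n_fT_F^2}$ of \cite{BHKS}, provided that
\begin{equation}
\delta_a^{(3)}=-n_fT_F^2\Big[\tfrac{16}3C_FL_m^2
+\big(\tfrac{188}{27}C_A+\tfrac{20}3C_F\big)L_m+\tfrac2{81}C_A+\tfrac{1312}{81}C_F\Big].
\end{equation}
For $SU(3)$ this is $-n_f(\frac{16}9L_m^2+\frac{67}9L_m+\frac{2633}{486})$, which
is the known coefficient \cite{DEC}. With the same $\delta_a^{(3)}$, the rational
part at $N=4$ and $\mu=m$ is $-n_fT_F^2(68.8847\,C_A+12.8314\,C_F)$ both in
(\ref{AggL}) and in \cite{BHKS}.

The counterterms (\ref{zK}) also yield the anomalous dimensions, defined by
$dG/d\ln\mu^2=-\gamma_{gq}\Sigma-\gamma_{gg}G$. Using $\cG\propto\mu^{-2\ep}$ and
$db/d\ln\mu^2=b(b-\ep)$ one finds in four dimensions
\begin{equation}
\gamma_{gq}=-a\,\frac d{db}\big[b\,q(b)\big],\qquad
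\gamma_{gg}=\frac{d\ln a}{d\ln\mu^2}-aP(b)+r_N\gamma_{gq}.
\end{equation}
The four-loop term of $\gamma_{gq}$ agrees with Eq.~(3.13) of \cite{DVRUV} at
general $N$. For $T_F=1/2$ the four-loop term of $d\ln a/d\ln\mu^2$ is
$-n_f^3(53C_A+154C_F)/243$ \cite{BETA}, and Table~\ref{tab} gives the coefficient of
$a^4n_f^3$ in $\gamma_{gg}(N=2)$ as
\begin{equation}
C_A\Big(-\frac{3385}{2187}+\frac{176}{81}\zeta_3\Big)
+C_F\Big(\frac{8744}{2187}-\frac{128}{27}\zeta_3\Big),
\end{equation}
in agreement with Eq.~(3.14) of \cite{DVRUV}. The function $P$ by itself is not
new: $\gamma_{gg}-r_N\gamma_{gq}$ is the eigenvalue computed by Bennett and Gracey
\cite{BG}. At $N=2$ the $C_F$ part of $-aP(b)$ coincides, for all $b=\ep$, with
the sum of their Eqs.~(3.7) and (3.14) divided by $n_f$.

%======================================================================
\section{Conclusions}

The color factors $T_F^{L-1}C_{A,F}$ of the massive OMEs $A_{gq,Q}$ and $A_{gg,Q}$
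are determined at every loop order by the one-loop vacuum polarization. We have
expressed them, for general $N$ and arbitrary heavy quark masses, by one
convergent integral. For the terms with one heavy quark line the integral has been
solved to all orders. This gives the $O(\alpha_s^4n_f^2T_F^3C_{A,F})$
contributions to the matching of the gluon density in terms of single harmonic
sums up to $S_4$. Beyond four loops the result is complete for $A_{gq,Q}$ and for
the matching of $\alpha_sG$, while the $\delta(1-x)$ term of $A_{gg,Q}$ also needs
the decoupling coefficient $\delta_a^{(L)}$, which we have not computed. The
remaining four-loop color factors require two or more loops in the dressed theory.
Without them the present terms are not an estimate of the full four-loop matching
at physical $n_f$, but they are exact parts of it.

%======================================================================
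\end{document}
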